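\documentclass[11pt,leqno,oneside,letterpaper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}[thm]{Question}

\def\qed{{\hspace{2mm}{\small $\diamondsuit$}}}
\def\pf{{\noindent{\bf Proof.\hspace{2mm}}}}
\def\e{{\epsilon}}
\def\D{{\mathcal D}}
\def\rk{{\rm rank}\,}
\def\Isom{{\rm Isom}}

\begin{document}

\title{Hyperbolic knots without Euclidean cone structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every concordance class contains hyperbolic knots which are not
the singular locus of any Euclidean cone structure on $S^3$, whatever the cone
angle. The double branched covers of these knots are hyperbolic.
\end{abstract}

\maketitle

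Let $L$ be a link in a closed connected orientable $3$-manifold $X$.
A Euclidean cone structure on $(X,L)$ is a length metric on $X$ which is flat on
$X\setminus L$ and has the form $dr^2+r^2d\phi^2+dz^2$, with
$\phi\in\mathbb R/\theta\mathbb Z$, in cylindrical coordinates near each point
of $L$. The number $\theta>0$ is the cone angle of the component in question.
Spherical and hyperbolic cone structures are defined in the same way, using
curvature $1$ and $-1$. The rank of a group is the least number of elements
which generate it. For a knot $K\subset S^3$ we write $\pi(K)$ for
$\pi_1(S^3\setminus K)$. Our main result is the following.

\begin{thm}\label{main}
Every knot in $S^3$ is smoothly concordant to infinitely many hyperbolic knots
$K$ with these properties.\newline
{\rm (1)} The double branched cover of $K$ is hyperbolic.\newline
{\rm (2)} $(S^3,K)$ has no Euclidean cone structure, of any cone angle.\newline
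{\rm (3)} $(S^3,K)$ has no spherical cone structure of cone angle at most $2\pi$.
\end{thm}

The complete structure on a hyperbolic knot complement deforms to hyperbolic
cone structures on $S^3$ with small cone angle. In the familiar examples these
structures shrink to a point as the angle grows, converge after rescaling to a
Euclidean cone structure, and then continue as spherical ones \cite{CHK,P1}.
For the figure-eight knot the Euclidean angle is $2\pi/3$, and every hyperbolic
two-bridge knot has a Euclidean angle in $[2\pi/3,\pi)$ \cite{P2}.
If the double branched cover of $K$ is hyperbolic, then the deformation
continues past the angle $\pi$ \cite{HK,Kj2}, but it cannot reach $2\pi$. This
suggests the following question.

\begin{que}\label{question}
Is every hyperbolic knot the singular locus of a Euclidean cone structure on
$S^3$? Is this so at least when its double branched cover is hyperbolic?
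\end{que}

One reason for asking is that a Euclidean transition produces
$SU(2)$ characters on the canonical component of the character variety; see
\cite{CRS} for the arithmetic interest of such characters.
Cone structures with angles at most $\pi$ are well understood through the proof
of the orbifold theorem \cite{BLP,CHK} and the work of Porti and Weiss
\cite{PW}. Those methods do not reach the angles between $\pi$ and $2\pi$, and we
know of no earlier result excluding Euclidean structures on a hyperbolic knot
throughout that range. Theorem \ref{main} answers both parts of Question
\ref{question} in the negative. It makes no assumption that the Euclidean
structure is a limit of hyperbolic ones. We do not treat spherical structures
with angle greater than $2\pi$.

If property (1) is dropped, the proof gives very simple examples.

\begin{cor}\label{pretzel}
For all large $n$, the pretzel knot $P(3,-3,3,\dots,-3,3)$ with $2n+1$ twist
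regions is hyperbolic and has properties {\rm (2)} and {\rm (3)}.
\end{cor}

Cone angles close to $2\pi$ will be excluded by studying holonomy
representations. The remaining angles below $2\pi$ are excluded by the
following bound, which needs no hypothesis on volume or on the size of a tube
around the link.

\begin{thm}\label{rank}
For each $\e>0$ there is a number $R(\e)$ with the following property. If
$(X,L)$ has a Euclidean or spherical cone structure with all cone angles at
most $2\pi-\e$, then $\rk\pi_1(X\setminus L)\leq R(\e)$.
\end{thm}

We prove Theorem \ref{rank} first. The argument adapts Gromov's proof of his
Betti number theorem \cite{G}, as presented in \cite{Ch}, to a link complement.
The change lies in the notion of critical point along $L$.

Assume that $0<\e\leq\pi$, and fix a cone structure as in Theorem \ref{rank}.
A segment will mean a minimizing geodesic. The space of directions $\Sigma_q$
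at $q\in X$ is a round sphere if $q\notin L$. If $q\in L$, it is the spherical
suspension of a circle of length $\theta$, and its two poles are the
directions tangent to $L$. Since $\theta<2\pi$, a segment either lies in $L$ or
meets $L$ at most in its endpoints. The space $X$ is an Alexandrov space of
curvature $\geq0$, and of curvature $\geq1$ in the spherical case. We use the
following standard facts about such spaces.

\begin{thm}\label{comparison}{\rm (\cite{BGP}, \cite[Chapter 10]{BBI})}\newline
{\rm (1)} If two segments of lengths $s,t$ leave a point of $X$ at angle
$\alpha$, then their other endpoints are at distance at most
$(s^2+t^2-2st\cos\alpha)^{1/2}$.\newline
{\rm (2)} For the open balls $B(p,r)$, the ratio ${\rm vol}\,B(p,r)/r^3$ is
non-increasing in $r$.\newline
{\rm (3)} In the spherical case, if $d(p,q)\geq\pi$ for some $p,q\in X$, then
$X$ is isometric to the spherical suspension of $\Sigma_p$.
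\end{thm}

Put $G=\pi_1(X\setminus L)$. Each set $B(p,r)\setminus L$ is connected, so the
image of its fundamental group in $G$ is defined up to conjugacy. Let $c(p,r)$
be the least rank of a subgroup of $G$ containing this image. Then $c$ is
monotone under inclusion of balls, and $c(p,r)=\rk G$ for large $r$. The
compact space $X$ is covered by open sets $U$ with $\pi_1(U\setminus L)$
cyclic. Hence there is an $r_*>0$, depending on $X$, such that $c(p,r)\leq1$
whenever $r\leq r_*$.

\begin{lem}\label{cover}
There is a universal constant $\Lambda\geq1$ such that if $k\geq1$ and
$c(p,r)\geq\Lambda k$, then $c(q,r/100)\geq k$ for some $q\in B(p,r)$.
\end{lem}

\pf Let $s=r/300$, and let $q_1,\dots,q_m$ be a maximal set of points of
$B(p,r)$ with mutual distances at least $s$. The balls $B(q_i,s/2)$ are
disjoint and lie in $B(p,2r)$, which lies in each $B(q_i,3r)$. So
$m\leq m_0=1800^3$ by part (2) of Theorem \ref{comparison}.

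The connected open sets $U_i=B(q_i,s)\setminus L$ cover $B(p,r)\setminus L$.
Choose $z_i\in U_i\cap B(p,r)$. Whenever $U_i$ meets $U_j$, choose a path
$e_{ij}$ from $z_i$ to $z_j$ in $U_i\cup U_j$. These paths are the edges of a
connected graph, in which we fix a spanning tree.

A loop in $B(p,r)\setminus L$ based at $z_1$ is homotopic in $X\setminus L$ to
a product of paths, each of which runs from some $z_i$ to some $z_j$ in
$U_i\cup U_j$, where $U_i$ meets $U_j$. Such a path is homotopic to a loop in
$B(q_i,3s)\setminus L$ followed by $e_{ij}$. Therefore the image of
$\pi_1(B(p,r)\setminus L)$ lies in the subgroup generated by at most $m_0^2$
loops of the graph and by the images of the groups
$\pi_1(B(q_i,3s)\setminus L,z_i)$, each joined to $z_1$ along the tree. This gives
$$c(p,r)\leq m_0^2+m_0\max_i c(q_i,r/100),$$
and we may take $\Lambda=2m_0^2$.
\qed

\medskip
Let $y$ and $q$ be distinct points of $X$. We call $q$ {\em regular} for $y$ if
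there is a direction $v\in\Sigma_q$, {\em tangent to $L$ if $q\in L$}, which
makes an angle less than $\pi/2$ with every segment from $q$ to $y$. Otherwise
$q$ is {\em critical} for $y$. Away from $L$ this is the definition of Grove
and Shiohama \cite{GS}.

\begin{lem}\label{critical}
{\rm (1)} Let $0<s<t$. If no point $q$ with $s\leq d(y,q)\leq t$ is critical for
$y$, then $c(y,s)=c(y,t)$.\newline
{\rm (2)} There is an integer $h(\e)$, depending only on $\e$, with the
following property. If $x_0,\dots,x_h$ are critical for $y$ and
$d(y,x_i)\geq10\,d(y,x_{i+1})$ for all $i<h$, then $h<h(\e)$.
\end{lem}

\pf (1) Give $X$ the smooth structure in which $(r,2\pi\phi/\theta,z)$ are
ordinary cylindrical coordinates near $L$. Let $q$ be regular, with $v$ as in
the definition. If $q\notin L$, extend $v$ to a smooth vector field on a
neighborhood of $q$ disjoint from $L$. If $q\in L$, extend it by the Killing
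field $\pm\partial_z$.

On a smaller neighborhood, the inner product of this field with the initial
direction of any segment to $y$ has a positive lower bound. Indeed, segments
from points $q_k\to q$ to $y$ subconverge to a segment from $q$ to $y$, and the
inner products converge. When $q\in L$, this convergence holds because the
inner product with $\partial_z$ is constant along a geodesic in the coordinate
neighborhood, so that it can be read off from the $r$ and $z$ coordinates of a
short initial piece.

Patching these fields together gives a smooth vector field $\xi$ on $X$ which
is tangent to $L$. Its inner product with the initial direction of each
segment to $y$ is nonnegative, and has a positive lower bound on the compact
set $s\leq d(y,\cdot)\leq t$. The flow of $\xi$ preserves $X\setminus L$. By
the first variation formula it carries $B(y,t)\setminus L$ into
$B(y,s)\setminus L$ in finite time. Hence $c(y,t)\leq c(y,s)$, and the reverse
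inequality is clear.

(2) Suppose $q$ is critical for $y$. We claim that every $w\in\Sigma_q$ makes
an angle at most $\pi-\e/2$ with some segment from $q$ to $y$. If $q\notin L$,
this follows by applying the definition to $-w$. Let $q\in L$, and let $v$ be a
pole of $\Sigma_q$ with $\alpha=\angle(v,w)\leq\pi/2$. Applying the definition
to the opposite pole, we find a segment to $y$ whose direction $u$ satisfies
$\beta=\angle(v,u)\leq\pi/2$. The longitudes of $u$ and $w$ in $\Sigma_q$
differ by some $\gamma\leq\theta/2\leq\pi-\e/2$. Thus
$$\cos\angle(u,w)=\cos\alpha\cos\beta+\sin\alpha\sin\beta\cos\gamma
\geq-\cos(\e/2),$$
which proves the claim.

Choose an integer $j\geq1$ with $\cos(\e/2)+2\cdot10^{-j}\leq\cos(\e/4)$. Put
$s=d(y,q)$, and let $x$ be a point with $t=d(y,x)\geq10^js$. Write $l=d(q,x)$,
and let $\omega$ be the angle at $y$ between a segment to $q$ and a segment to
$x$. We apply part (1) of Theorem \ref{comparison} at $q$, using the claim,
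and then at $y$:
$$t^2\leq s^2+l^2+2sl\cos(\e/2),\qquad l^2\leq s^2+t^2-2st\cos\omega.$$
Adding these inequalities and using $l\leq s+t$, we obtain
$\cos\omega\leq\cos(\e/2)+2s/t$. So $\omega\geq\e/4$.

It follows that segments from $y$ to $x_0,x_j,x_{2j},\dots$ give an
$\e/4$-separated subset of $\Sigma_y$. Since $\Sigma_y$ is the image of the
round sphere under a $1$-Lipschitz map, the size of such a subset is bounded in
terms of $\e$.
\qed

\medskip
We can now prove Theorem \ref{rank}. Call a pair $(p,r)$ {\em reduced} if every
$y$ with $d(p,y)\leq2r$ has a critical point whose distance from $y$ lies in
$[r/2,3r]$. If $(p,r)$ is not reduced, then part (1) of Lemma \ref{critical}
gives a point $y$ with $d(p,y)\leq 2r$ and
$$c(y,r/2)=c(y,3r)\geq c(p,r),$$
and we replace $(p,r)$ by $(y,r/2)$. When $c(p,r)\geq2$ this process must stop,
because the radius stays above $r_*$. It ends at a reduced pair $(p',r')$ with
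$r'\leq r$, $d(p,p')\leq4r$ and $c(p',r')\geq c(p,r)$.

Let $h=h(\e)$ and suppose that $\rk G\geq2\Lambda^h$. Start with a ball equal
to $X$, and alternate this process with Lemma \ref{cover}. We obtain reduced
pairs $(p_i,r_i)$, for $0\leq i\leq h$, such that
$$c(p_i,r_i)\geq2\Lambda^{h-i},\qquad r_{i+1}\leq r_i/100,\qquad
d(p_i,p_{i+1})\leq1.04\,r_i.$$
The point $y=p_h$ satisfies $d(p_i,y)\leq2r_i$ for every $i$. So it has
critical points $x_i$ with $r_i/2\leq d(y,x_i)\leq3r_i$. These contradict part
(2) of Lemma \ref{critical}. Theorem \ref{rank} therefore holds with
$R(\e)=2\Lambda^{h(\e)}$.

\medskip
To make use of Theorem \ref{rank} we need knots of large rank for which a
fixed interval of angles below $2\pi$ can be excluded. Let $\mathcal G$ be
either $SO(4)$ or $\Isom^+(\mathbb R^3)$. Call an element of $\mathcal G$
{\em $\delta$-small} if its linear part is within $\delta$ of the identity in
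operator norm. This condition is invariant under conjugation and inversion. The
next lemma is a metric version of Milnor's method of successive substitution
in link groups \cite{M}.

\begin{lem}\label{contract}
Let $\Gamma$ be a group generated by finitely many conjugates of elements of a
subset $A$. There is a $\delta>0$ with the following property. If two
homomorphisms $\rho,\rho':\Gamma\to\mathcal G$ agree on $A$, and all elements
of $\rho(A)$ are $\delta$-small, then $\rho=\rho'$.
\end{lem}

\pf Write the generators as $x_i=w_ia_iw_i^{-1}$, where $a_i\in A$ and each
$w_i$ is a word of length at most $l$ in the generators and their inverses.
Choose $\delta$ with $2\delta l<1$. Let $Q,Q'$ be the linear parts of
$\rho,\rho'$, and put $m=\max_i\|Q(x_i)-Q'(x_i)\|$. Then
$\|Q(w_i)-Q'(w_i)\|\leq lm$. With $E_i=Q(a_i)-I$ we have
$$\|Q(x_i)-Q'(x_i)\|=\|Q(w_i)E_iQ(w_i)^{-1}-Q'(w_i)E_iQ'(w_i)^{-1}\|
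\leq2\delta lm.$$
Hence $m=0$ and $Q=Q'$.

In the Euclidean case, the difference of the translation parts is now a
cocycle $z:\Gamma\to\mathbb R^3$ for $Q$, and it vanishes on $A$. So
$z(x_i)=(I-Q(x_i))z(w_i)$. This gives
$\max_i|z(x_i)|\leq\delta l\max_i|z(x_i)|$, and therefore $z=0$.
\qed

\medskip
Let $J$ be a knot. Cut $(S^3,J)$ along a sphere $S_0$ which meets $J$
transversely in a nonempty set, and call the two resulting tangles $B_-$ and
$B_+$. Let $W$ be a tangle in $S^2\times[0,1]$ with marked boundary spheres
$S_0$ and $S_1$. We assume that $W$ is a {\em string link}, by which we mean
that each of its components is an arc from $S_0$ to $S_1$. Both ends of the
double of $W$ along $S_1$ are copies of $S_0$. Define $K_n$ by inserting $n$
copies of this double between $B_-$ and $B_+$:
$$(S^3,K_n)=B_-\cup(W\cup\overline W)\cup\dots\cup(W\cup\overline W)\cup B_+.$$
A string link followed by its reflection is concordant, relative to its ends, to
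the trivial string link (see \cite{HL}). Thus $K_n$ is a knot concordant to $J$.

\begin{prop}\label{gap}
There is a $\delta\in(0,\pi)$, independent of $n$, with the following
properties.\newline
{\rm (1)} Every homomorphism $\pi(K_n)\to\mathcal G$ which sends a meridian to
a $\delta$-small element has cyclic image.\newline
{\rm (2)} If $K_n$ is nontrivial, then $(S^3,K_n)$ has no Euclidean or
spherical cone structure with cone angle in $(2\pi-\delta,2\pi)$.
\end{prop}

\pf (1) Let $G_\pm$, $P$, $F_0$ and $F_1$ be the fundamental groups of
$B_\pm$, $W$, $S_0$ and $S_1$ with the strands removed. We join the base
points of $S_0$ and $S_1$ by the same path in every copy of $W$. The group $P$
is generated by finitely many meridians, and every strand of $W$ meets both
$S_0$ and $S_1$. So Lemma \ref{contract} applies to $P$, with $A$ the image of
the meridians of either $F_0$ or $F_1$. It also applies to $\pi(J)$, with $A$
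a single meridian $\mu$ coming from $G_-$. Choose $\delta<\pi$ to work in all
three cases.

By van Kampen's theorem, a homomorphism $\rho$ of $\pi(K_n)$ amounts to
homomorphisms $\rho_-,\rho_1,\dots,\rho_{2n},\rho_+$ of $G_-,P,\dots,P,G_+$
such that consecutive ones agree on $F_0$ or $F_1$, as appropriate. Suppose that
$\rho(\mu)$ is $\delta$-small. Then Lemma \ref{contract} gives
$\rho_1=\rho_2=\dots=\rho_{2n}$. It follows that $\rho_-$ and $\rho_+$ agree on
$F_0$, so they define a homomorphism $\rho_J$ of $\pi(J)$.

Let $\rho'$ be the homomorphism of $\pi(K_n)$ which factors through the
abelianization and has $\rho'(\mu)=\rho(\mu)$. The preceding paragraph applies
to $\rho'$ as well, and Lemma \ref{contract} gives $\rho_J=\rho'_J$. Thus
$\rho_\pm=\rho'_\pm$. In particular $\rho_1$ and $\rho_1'$ agree on $F_0$, so
they too are equal. Therefore $\rho=\rho'$.

(2) Suppose there is such a structure, with cone angle $\theta$. The holonomy
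of a meridian is a rotation through $\theta$ about a geodesic $\ell$ of
$\mathbb R^3$ or $S^3$. This rotation is nontrivial and $\delta$-small. By part
(1) it generates the holonomy group, and the longitude has trivial holonomy.
In the Euclidean case this is impossible, because the longitude translates
along $\ell$ by the length of $K_n$.

In the spherical case the holonomy group fixes the great circle $\ell$
pointwise. The developing map therefore induces a well defined local isometry
$K_n\to\ell$, which is onto. Choose $p,q\in K_n$ with antipodal images $o$
and $-o$. The distance from $o$, composed with the developing map, descends to a
$1$-Lipschitz function on the cone manifold. It takes the value $0$ at $p$ and
$\pi$ at $q$, so $d(p,q)\geq\pi$. By part (3) of Theorem \ref{comparison},
$(S^3,K_n)$ is the suspension of a sphere with two marked points. Hence $K_n$
is trivial.
\qed

\begin{cor}\label{criterion}
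If $\rk\pi(K_n)\to\infty$, then $K_n$ has properties {\rm (2)} and {\rm (3)}
of Theorem \ref{main} for all large $n$.
\end{cor}

\pf Take $n$ so large that $\rk\pi(K_n)>R(\delta)$; in particular $K_n$ is
nontrivial. Theorem \ref{rank} excludes the cone angles
$\theta\leq2\pi-\delta$, and Proposition \ref{gap} excludes those in
$(2\pi-\delta,2\pi)$. A spherical structure with $\theta=2\pi$ would make $K_n$
a great circle. A Euclidean cone structure with $\theta\geq2\pi$ is locally
${\rm CAT}(0)$, so by the Cartan--Hadamard theorem \cite[Chapter 9]{BBI} its
underlying space is aspherical and cannot be $S^3$.
\qed

\medskip
Corollary \ref{pretzel} follows at once. Take for $W$ a vertical twist region
with three crossings, traversed from left to right, together with two straight
return strands. Placing the last twist region in $B_+$, we obtain the pretzel
knots as the $K_n$. The $2n+1$ arcs joining the tops of the twist regions may be
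colored arbitrarily in a Fox $3$-coloring. So $\pi(K_n)$ has at least
$3^{2n+1}$ homomorphisms to the symmetric group of order six, and its rank
tends to infinity. A Montesinos knot is not a satellite \cite{O}, and a torus
knot group has rank two. Hence these knots are hyperbolic for large $n$.

It remains to choose $W$ so that the double branched covers are hyperbolic. For
a compression body $V$ with outer boundary $\Sigma$, let $\D(V)$ be the set of
essential curves of $\Sigma$ which bound disks in $V$. The distance of a
Heegaard splitting $V\cup_\Sigma V'$ is the distance $d(\D(V),\D(V'))$ in the
curve complex. We need three known results.

\begin{thm}\label{known}
{\rm (1) (\cite{BJM})} Let $f$ be a pseudo-Anosov map of the boundary of a
handlebody $V$. If its stable or unstable lamination is a projective limit of
elements of $\D(V)$, then a nonzero power of $f$ extends over a nontrivial
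compression body with outer boundary $\partial V$.\newline
{\rm (2) (\cite{He,Ha,S})} A compact orientable $3$-manifold with a Heegaard
splitting of distance at least $4$ contains no essential sphere, disk, annulus
or torus.\newline
{\rm (3) (\cite{W})} Suppose a finitely generated, noncyclic, freely
indecomposable group $\Gamma$ acts minimally on a tree, and no nontrivial
element fixes a path of two edges. Then the quotient graph has at most
$2\,\rk\Gamma-1$ vertices.
\end{thm}

Fix $b\geq3$. Let $S$ be a sphere with $2b+2$ marked points, and let $\Sigma$
be its double branched cover, which has genus $b$. The braid
$$\psi=\sigma_1\sigma_2\cdots\sigma_{2b-1}\sigma_{2b}^{-1}$$
lifts to a product $f$ of Dehn twists along a chain of $2b$ curves in $\Sigma$.

\begin{lem}\label{distance}
For any two handlebodies $V,V'$ with boundary $\Sigma$, the distance
$d(\D(V),f^N\D(V'))$ tends to infinity with $N$.
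\end{lem}

\pf The map $f$ is the capped off monodromy of a linear plumbing of Hopf bands
with signs $e_1=\dots=e_{2b-1}=1$ and $e_{2b}=-1$. Its characteristic polynomial
$p(t)$ on $H_1(\Sigma)$ is therefore, up to sign, the tridiagonal determinant
$D_{2b}$ given by $D_0=1$, $D_1=t-1$ and $D_k=e_k(t-1)D_{k-1}+tD_{k-2}$.
Solving the recurrence gives
$$(t+1)\,p(t)=t^{2b}(t-2)-(2t-1).$$
This is an instance of Salem's construction \cite{Sa}. On the unit circle we
have $|t-2|=|2t-1|$. Applying Rouch\'e's theorem to $t^{2b}(t-2)-s(2t-1)$ and
letting $s\to1^-$, we see that $p$ has at most one root outside the closed unit
disk, counted with multiplicity.

Suppose a root of unity $\zeta$ is a root of $p$. Then
$(\zeta^{2b+1}+1)/2=\zeta^{2b}+\zeta$ is an algebraic integer. Unless
$\zeta^{2b+1}=\pm1$, all its conjugates have modulus strictly between $0$ and
$1$, which is impossible. If $\zeta^{2b+1}=1$, then $\zeta+\zeta^{-1}=1$, so
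$\zeta$ has order six, although its order is odd. If $\zeta^{2b+1}=-1$, then
$\zeta=-1$, but $p(-1)=6b-1$. So $p$ has no cyclotomic factor.

By Kronecker's theorem each irreducible factor of $p$ has a root outside the
closed unit disk. Hence $p$ is irreducible, with exactly one such root
$\lambda$. If two roots of $p$ had the same $k$-th power, a Galois automorphism
taking the first to $\lambda$ would take the second to another root of modulus
$|\lambda|$. It follows that every nonzero power of $f$ acts irreducibly on
$H_1(\Sigma;\mathbb Q)$. In particular $f$ is pseudo-Anosov, by the
homological criterion of \cite{CB}.

Suppose a nonzero power of $f$ extends over a nontrivial compression body $U$.
The kernel of $H_1(\Sigma;\mathbb Q)\to H_1(U;\mathbb Q)$ is a proper invariant
subspace, so it is zero. Then the inner boundary of $U$ has at least two
components, all of positive genus, and their first homology groups give a
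direct sum decomposition of $H_1(\Sigma;\mathbb Q)$. A further power of $f$
preserves each summand, which is a contradiction. By part (1) of Theorem
\ref{known}, neither invariant lamination of $f$ lies in the closure of $\D(V)$
or of $\D(V')$.

We conclude by the argument of Kobayashi and Hempel \cite{Kb,He}. Suppose that
for infinitely many $N$ there is a path $a_0^N,\dots,a_k^N$ in the curve
complex, of fixed length $k$, from $\D(V)$ to $f^N\D(V')$. Pass to a
subsequence along which each $a_i^N$ converges projectively. The closure of
$\D(V')$ is compact and misses the repelling lamination of $f$, so $a_k^N$
converges to the attracting lamination $\mathcal L$. Consecutive limits have
intersection number zero, and $\mathcal L$ is filling and uniquely ergodic.
Hence all the limits equal $\mathcal L$. This puts $\mathcal L$ in the closure
of $\D(V)$, which is a contradiction.
\qed

\medskip
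We now finish the proof of Theorem \ref{main}. Given a knot $J$, put it in
$b$-bridge position with $b\geq3$ and take $S_0$ to be the bridge sphere. Then
$B_-$ and $B_+$ are trivial tangles. Let $C$ be the tangle in $S^2\times[0,1]$,
with ends $S_0$ and $S$, which consists of $2b$ vertical arcs and one trivial
arc joining the last two marked points of $S$. Its double branched cover $U$ is
a compression body with outer boundary $\Sigma$ and inner boundary of genus
$b-1\geq2$. The tangles $B_\pm\cup_{S_0}C$ are trivial, so their double branched
covers $V_\pm$ are handlebodies containing $U$.

Let $W$ be obtained by gluing a reflected copy of $C$ to $C$ along $S$, using
the braid $\psi^N\sigma_{2b}$, where $N$ is a multiple of $2b+1$. The braid
$\psi^N$ is pure, so the two trivial arcs have exactly one endpoint in common.
Thus $W$ is a string link. Let $\tau$ be the lift of $\sigma_{2b}$ to $\Sigma$.
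The double branched covers of
$$W,\qquad B_-\cup_{S_0}W,\qquad B_+\cup_{S_0}W$$
all have Heegaard splittings along $\Sigma$. In each case the disk set of one
side lies in $\D(V_-)$ or $\D(V_+)$, and that of the other side lies in
$f^N\tau\D(V_-)$. By Lemma \ref{distance} we can fix $N$ so that all three
splittings have distance at least $4$. By part (2) of Theorem \ref{known} and
Thurston's hyperbolization theorem \cite{T}, the three covers are compact
hyperbolic manifolds with totally geodesic boundary.

Form $K_n$ from $J$ and this $W$, for $n\geq1$. Its double branched cover $Y_n$
is a chain of $2n$ such manifolds glued along their boundaries, so it is
irreducible and Haken. In the universal cover of one piece, two distinct
boundary planes have a unique common perpendicular, and so their common
stabilizer is trivial. Consequently no nontrivial element of $\pi_1(Y_n)$
fixes a path of two edges in the Bass--Serre tree. A subgroup isomorphic to
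$\mathbb Z^2$ would either lie in a vertex group or contain a nontrivial
element fixing a line pointwise. Both are impossible, so $Y_n$ is hyperbolic
\cite{T}.

By the orbifold theorem \cite{BLP}, the covering involution of $Y_n$ is
conjugate to an isometry. The preimage of $K_n$ is then a simple closed
geodesic, whose complement is hyperbolic \cite{Kj1}. Hence $K_n$ is a
hyperbolic knot.

Finally, the action on the Bass--Serre tree is minimal, because each edge group
is proper in the adjacent vertex groups. Part (3) of Theorem \ref{known} gives
$\rk\pi_1(Y_n)>n$. Since $\pi_1(Y_n)$ is a quotient of an index two subgroup of
$\pi(K_n)$, we get $\rk\pi(K_n)>n/2$. So the knots $K_n$, which are all
concordant to $J$, represent infinitely many knot types. By Corollary
\ref{criterion} they have properties (2) and (3) for all large $n$. This proves
Theorem \ref{main}.

\end{document}
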